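\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{con}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\pr}{pr}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\SOF}{\operatorname{sf}_{\cO}}
\newcommand{\mfO}{\operatorname{mf}_{\cO}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}

\begin{document}

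\title{Donovan's conjecture for abelian defect groups: a short reduction to
quasisimple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Eaton, Eisele and Livesey reduced Donovan's conjecture for blocks with abelian
defect groups, over a complete discrete valuation ring $\cO$, to bounds on the
Cartan invariants and strong $\cO$-Frobenius numbers of blocks of quasisimple
groups. We give a simpler proof. The two bounds are used only for the
quasisimple groups themselves. Finiteness of the number of Morita equivalence
classes is then carried directly up a subnormal series of bounded length. We
need neither D\"uvel's reduction for Cartan invariants, nor K\"ulshammer
reduction over $\cO$, nor any result on Frobenius numbers of group extensions.
\end{abstract}

\section{Introduction}

Fix a prime $p$ and a $p$-modular system $(K,\cO,k)$ with $k=\bar\FF_p$. Thus
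$\cO$ is a complete discrete valuation ring whose fraction field $K$ has
characteristic zero. Blocks are blocks of finite group algebras over $\cO$, and
Morita equivalences are $\cO$-linear. We call a collection of $\cO$-algebras
\emph{Morita finite} if it meets only finitely many Morita equivalence classes.

\begin{con}[Donovan]
For each finite $p$-group $P$, the collection of blocks with defect groups
isomorphic to $P$ is Morita finite.
\end{con}

Write $\cA_d$ for the collection of blocks whose defect groups are abelian of
order dividing $p^d$. Our purpose is to give a simpler proof of the main theorem
of Eaton, Eisele and Livesey~\cite[Theorem 1.2]{eel}. The strong
$\cO$-Frobenius number $\SOF$ is recalled in Section~\ref{background}.

\begin{thm}\label{main}
Let $d\geq0$ be an integer. Suppose that there are functions $s,c:\NN\to\NN$
with the following property: whenever $d'\leq d$ and $B$ is a block of a
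quasisimple group with abelian defect groups of order $p^{d'}$, we have
$\SOF(B)\leq s(d')$ and no Cartan invariant of $B$ exceeds $c(d')$. Then
$\cA_d$ is Morita finite. In particular, Donovan's conjecture is true over
$\cO$ for every abelian group of order $p^d$.
\end{thm}

The proof in~\cite{eel} follows the two invariants separately. It first passes
to groups generated by their defect groups, using Eisele's version~\cite{ei21}
over $\cO$ of K\"ulshammer's reduction~\cite{ku95}. For these groups the Cartan
invariants are bounded by D\"uvel's reduction theorem~\cite{du04}, and the
strong $\cO$-Frobenius numbers by the results of~\cite{el19a,el19b}. The two
bounds are then combined through a version over $\cO$ of Kessar's
criterion~\cite{ke04}, proved with maximal orders and the classification of
division algebras over local fields. Recent preprints of OpenAI~\cite{oa1,oa2}
announce Donovan's conjecture for all defect groups, which would contain
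Theorem~\ref{main}. That argument takes the criterion of~\cite{eel} as an input
and adds an extensive analysis of groups of Lie type. We do not rely on it.

Here the criterion is applied at the outset, to quasisimple groups only, and
neither invariant appears again. We show that Morita finiteness survives three
operations: central products, extensions of index prime to $p$ (however large),
and, within $\cA_d$, extensions of index $p$. Up to Morita equivalence, each
block in $\cA_d$ is reached from a central product by at most $2d+1$ such
extensions. Index $p$ is the case for which strong Frobenius numbers were
introduced. There the larger block is obtained by adjoining a $p$th root of a
central unit, and a trace formula shows that this unit can be taken from a
fixed finitely generated $\ZZ_p$-module. This leaves finitely many cases.

Apart from textbook material (including the theorems of Brauer--Feit, Lang and
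B\'ezout) we quote two results, both also used in~\cite{eel}: the
K\"ulshammer--Puig theorem, and the solvability of the outer automorphism groups
of finite simple groups. Everything else is proved below, including the
criterion and the finiteness of outer automorphism groups of blocks. The
sources of the individual ideas are given where they are used.

Section~\ref{background} contains definitions and the quoted results. In
Section~\ref{orders} we prove two finiteness statements about basic orders. In
Section~\ref{reductions} we treat the three operations and deduce
Theorem~\ref{main}.

\emph{Remark on the ring $\cO$}: We allow $\cO$ to be ramified, and we do not
assume that $K$ is a splitting field or that the map $x\mapsto x^p$ of $k$ lifts
to $\cO$.

\section{Frobenius numbers and blocks of normal subgroups}\label{background}

Let $\pi$ be a uniformizer of $\cO$ and $\bar K$ an algebraic closure of $K$.
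An \emph{order} is an $\cO$-algebra that is free of finite rank over $\cO$. For
a block $B$ of $\cO G$ we write $e_B$ for its identity and $\Irr(B)$ for its
irreducible characters over $\bar K$. The centre $Z(B)$ is a complete local ring
with residue field $k$. The $\cO$-algebra homomorphisms $Z(B)\to\bar K$ are the
central characters $\omega_\chi$ with $\chi\in\Irr(B)$, and they embed $Z(B)$ in
a finite product of copies of $\bar K$. If $D$ is a defect group, then
$e_B=\Tr_D^G(a)$ for some $a$ in the algebra $B^D$ of $D$-fixed points.

The \emph{basic order} of $B$ is $fBf$, where $f$ is a basic idempotent, that
is, $Bf$ contains each indecomposable projective module exactly once as a
summand. All such $f$ are conjugate under $B^\times$. Two blocks are Morita
equivalent exactly when their basic orders are isomorphic, and the rank of the
basic order is the sum of the Cartan invariants.

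For a power $q$ of $p$, raising coefficients to the $q$th power permutes the
block idempotents of $kG$, and hence the blocks of $\cO G$. Denote the image of
$B$ by $B^{(q)}$. It has the same defect groups as $B$.

\begin{defi}[\cite{el19a,eel}]
The \emph{$\cO$-Morita-Frobenius number} $\mfO(B)$ is the least $n\geq1$ for
which $B$ and $B^{(p^n)}$ are Morita equivalent. The \emph{strong
$\cO$-Frobenius number} $\SOF(B)$ is the least $n\geq1$ for which some
$\cO$-algebra isomorphism $B\to B^{(p^n)}$ acts on $\Irr(B)$ as the Galois
automorphism that fixes $p$-power roots of unity and raises $p'$-roots of unity
to the power $p^n$.
\end{defi}

All that we use about $\SOF$ is the evident inequality $\mfO(B)\leq\SOF(B)$.

Let $N\lhd G$, and let $B$ be a block of $\cO G$ with defect group $D$ covering
a block $b$ of $\cO N$. For (B1)--(B3) below see~\cite[\S15]{al86}
and~\cite[\S6.8]{li18}. Statement (B4) is from~\cite{kp90}; see
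also~\cite[Proposition 2.2]{ekks}.

\begin{itemize}
\item[(B1)] (Fong--Reynolds) $B$ is Morita equivalent to a block of the
stabilizer of $b$ in $G$ which covers $b$ and has defect groups isomorphic
to~$D$.
\item[(B2)] Some conjugate of $D$ meets $N$ in a defect group of $b$. If $b$ is
$G$-stable, then $D$ itself does.
\item[(B3)] Suppose that $b$ is $G$-stable, and that $G/N$ is a $p$-group or
$C_G(D\cap N)\leq N$. Then $e_B=e_b$, and $DN/N$ is a Sylow $p$-subgroup
of~$G/N$.
\item[(B4)] (K\"ulshammer--Puig) Suppose that $b$ is $G$-stable and nilpotent;
it is nilpotent if $D\cap N\leq Z(N)$. Then $B$ is Morita equivalent to a block,
with defect groups isomorphic to $D$, of a group having a central $p'$-subgroup
of index $[G:N]\,|D\cap N|$.
\end{itemize}

We also use the usual description of the blocks of a quotient by a central
subgroup (see~\cite[Chapter 5, \S8]{nt89}), in the following form.

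\begin{itemize}
\item[(B5)] Let $H=H_0H_1\cdots H_t$ be a central product, let $W$ be the kernel
of $H_0\times\dots\times H_t\to H$, and let $b$ be a block of $\cO H$. Then $b$
covers a unique block $b_i$ of each $\cO H_i$, and $b$ is the quotient of
$b_0\otimes_\cO\dots\otimes_\cO b_t$ by the relations $w=1$ for $w\in O_p(W)$.
The defect groups of $b$ are the products $Q_0\cdots Q_t$ with $Q_i$ a defect
group of $b_i$.
\end{itemize}

Finally, the generalized Fitting subgroup $F^*(G)$ is the central product of the
Fitting subgroup $F(G)$ and the components (subnormal quasisimple subgroups) of
$G$, and it contains its own centralizer~\cite[\S31]{as00}. If $L$ is
quasisimple, then $\Out(L)$ embeds in $\Out(L/Z(L))$, which is solvable by
Schreier's conjecture. This is our only use of the classification of finite
simple groups.

\section{Finiteness results for basic orders}\label{orders}

The Hochschild cohomology of an order $\Lambda$ with values in a bimodule $M$ is
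$\HH^i(\Lambda,M)=\Ext^i_{\Lambda\otimes_\cO\Lambda^{\rm op}}(\Lambda,M)$. Both
results of this section rest on the following well-known properties.

\begin{lem}\label{hh}
Let $\Lambda$ be the basic order of a block $B$ of $\cO G$ with defect group
$D$. Then every $\cO$-linear derivation of $\Lambda$ is inner, and $|D|$
annihilates $\HH^2(\Lambda,M)$ for every bimodule $M$.
\end{lem}

\begin{proof}
By Morita invariance of Hochschild cohomology we may work with $B$. The group
$\HH^1(B,B)$ is a summand of
$\HH^1(\cO G,\cO G)\cong\bigoplus_x\Hom(C_G(x),\cO)=0$, where $x$ runs over
representatives of the conjugacy classes. Next write $e_B=\Tr_D^G(a)$ with
$a\in B^D$. The element $\sum_{g\in G}ga\otimes g^{-1}e_B$ of the free bimodule
$B\otimes_\cO B$ commutes with $B$, and multiplication sends it to $|D|e_B$. So
the endomorphism $|D|$ of the bimodule $B$ factors through a free bimodule, and
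therefore induces zero on $\HH^2(B,M)$.
\end{proof}

The next lemma is the analogue for orders of Maranda's theorem on lattices. It
goes back to Higman~\cite{hi59}.

\begin{lem}\label{higman}
Let $\Lambda$ be the basic order of a block of defect at most $d$, and let
$\Gamma$ be an order of the same rank. If $\Lambda$ and $\Gamma$ have bases
whose structure constants agree modulo $p^{2d+1}$, then $\Gamma\cong\Lambda$.
\end{lem}

\begin{proof}
View $\Gamma$ as $\Lambda$ with a second product $x*y=xy+p^m\eta(x,y)$, where
$m\geq2d+1$. Associativity of $*$, read modulo $p^{2m}$, says that $\eta$ is a
$2$-cocycle with values in $\Lambda/p^m\Lambda$. By Lemma~\ref{hh} there is a
linear map $h:\Lambda\to\Lambda$ with
\[
p^d\eta(x,y)\equiv xh(y)-h(xy)+h(x)y\pmod{p^m}.
\]
The linear bijection $\theta=1+p^{m-d}h$ then satisfies
$\theta(x*y)\equiv\theta(x)\theta(y)$ modulo $p^{2m-2d}$. As $2m-2d\geq m+1$,
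transporting $*$ along $\theta$ replaces $m$ by $m+1$. On repeating this, the
composites of the maps $\theta$ converge to an isomorphism $\Gamma\to\Lambda$.
\end{proof}

We can now prove the form of the criterion~\cite[Theorem 3.10]{eel} that we
need. Descent by Lang's theorem is the idea of~\cite{ke04} and~\cite{eel}.
Lemma~\ref{higman} replaces the count of symmetric orders made in~\cite{eel}.

\begin{prop}\label{criterion}
Let $\cX$ be a collection of blocks closed under $B\mapsto B^{(p)}$. If the
defects, Cartan invariants and $\cO$-Morita-Frobenius numbers of its members are
bounded, then $\cX$ is Morita finite.
\end{prop}

\begin{proof}
Let $d$ bound the defects and $m$ the $\cO$-Morita-Frobenius numbers. By the
Brauer--Feit theorem a block in $\cX$ has at most $p^{2d}$ simple modules, so
the ranks of the basic orders are bounded.

We have $\cO=W(k)[\pi]$, where $W(k)$ is the ring of Witt vectors and $\pi$ is a
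root of an Eisenstein polynomial. By Krasner's lemma we may choose $\pi$ so that
this polynomial has coefficients in $W(\FF_{p^r})$ for some $r$. Then
$x\mapsto x^{p^r}$ lifts to an automorphism $\sigma$ of $\cO$ fixing $\pi$. (For
$\cO=W(k)$ take $\pi=p$ and $r=1$.) Put $\tau=\sigma^{m!}$ and
$q=p^{r\cdot m!}$.

Let $B\in\cX$ have basic order $\Lambda$. Applying the bound $m$ to successive
twists of $B$ gives integers $0=n_0<n_1<\dots<n_r$, with gaps at most $m$, such
that every $B^{(p^{n_i})}$ has basic order $\Lambda$. Two of the $n_i$ are
congruent modulo $r$, and so differ by $rl$ with $1\leq l\leq m$. Applying
$\sigma^l$ to coefficients maps one of these two blocks onto the other. Hence
$\Lambda$ has a $\sigma^l$-semilinear ring automorphism, and a power $\phi$ of
it is $\tau$-semilinear.

By Lang's theorem for $\mathrm{GL}_n(k)$, the space $\Lambda/\pi\Lambda$ has a
basis fixed by $\phi$. In this basis $1-\phi$ acts on each coordinate by
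$x\mapsto x-x^q$. So $1-\phi$ is surjective on $\Lambda/\pi\Lambda$, and by
completeness also on $\Lambda$. If $v\in\Lambda$ is fixed modulo $\pi$, we can
therefore write $\phi(v)-v=\pi(y-\phi(y))$, and then $v+\pi y$ is fixed. Thus
$\Lambda$ has a basis fixed by $\phi$. Its structure constants are fixed by
$\tau$, so they have the form $\sum_{j\geq0}a_j\pi^j$ with the $a_j$
Teichm\"uller lifts of elements of $\FF_q$. Modulo $p^{2d+1}$ there are finitely
many such elements, and Lemma~\ref{higman} completes the proof.
\end{proof}

For unramified $\cO$ the second result is due to Eisele~\cite{ei22}. A proof
which moves each automorphism by Hensel's lemma to an isolated point of a
coordinate slice is given in~\cite[\S3]{oa2}, where it is preceded by a
dimension argument bounding the orbits on the special fibre. We use the same
slices, but choose them in general position and count with B\'ezout's theorem,
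so that no analysis of those orbits is needed.

\begin{prop}\label{out}
If $\Lambda$ is the basic order of a block, then its group $\Out(\Lambda)$ of
outer $\cO$-algebra automorphisms is finite.
\end{prop}

\begin{proof}
Choose a basis $x_1,\dots,x_n$ and identify $\End_\cO(\Lambda)$ with
$\cO^{n^2}$. Each automorphism $\alpha$ satisfies the $n^3$ equations
\begin{equation}\label{mult}
\alpha(x_ix_j)=\alpha(x_i)\alpha(x_j)\qquad(1\leq i,j\leq n),
\end{equation}
which have degree at most two. The solutions in $\cO^{n^2}$ of the linearization
of~\eqref{mult} at $\alpha$ are the maps $\delta\circ\alpha$ with $\delta$ a
derivation. By Lemma~\ref{hh} they form the module
$T_\alpha=\{\ad(x)\circ\alpha:x\in\Lambda\}$, whose rank does not depend on
$\alpha$. Being the kernel of a matrix, $T_\alpha$ is a direct summand of
$\cO^{n^2}$. So there is a set $I$ of coordinates for which the projection
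$\pr_I:T_\alpha\to\cO^I$ is bijective. There are finitely many sets $I$. It thus
suffices to bound $t$ when $\alpha_1,\dots,\alpha_t$ have distinct images in
$\Out(\Lambda)$ and admit the same $I$.

Write $\iota_u$ for conjugation by $u\in\Lambda^\times$, and define
\[
F_j:\Lambda^\times\to\cO^I,\qquad u\mapsto\pr_I(\iota_u\circ\alpha_j).
\]
This map is polynomial over $\cO$ in the coordinates of $u$ and the inverse of
the determinant of multiplication by $u$. Its derivative at $u$ has image
$\pr_I(T_{\iota_u\circ\alpha_j})$, and so is surjective at $u=1$. Hence the
reduction $(\Lambda/\pi\Lambda)^\times\to k^I$ of $F_j$ has surjective
derivative on a non-empty Zariski open set, and the image of that set contains a
non-empty open subset of $k^I$. These $t$ open subsets have a common point; lift
it to $a\in\cO^I$. By Hensel's lemma there are $u_j\in\Lambda^\times$ such that
$F_j(u_j)=a$ and the derivative of $F_j$ at $u_j$ is surjective.

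Put $\beta_j=\iota_{u_j}\circ\alpha_j$. Then $\pr_I:T_{\beta_j}\to\cO^I$ is
surjective, and so injective by comparison of ranks. Therefore
$\beta_1,\dots,\beta_t$ are distinct solutions of the system consisting
of~\eqref{mult} and $\pr_I(\alpha)=a$, at each of which the tangent space over
$\bar K$ is zero. They are thus isolated solutions. By B\'ezout's theorem, the
number of irreducible components of an intersection of hypersurfaces is at most
the product of their degrees~\cite[Example 12.3.1]{fu98}. So $t\leq2^{n^3}$.
\end{proof}

\section{Reduction to quasisimple groups}\label{reductions}

We begin with extensions of index prime to $p$. The argument combines Dade's
treatment of the elements acting by inner automorphisms~\cite{da73} with
K\"ulshammer's count of crossed products~\cite{ku95}; compare
also~\cite{ei21}. Proposition~\ref{out} makes the count elementary.

\begin{prop}\label{coprime}
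Fix an order $\Lambda$. Consider all blocks $B$ of finite groups $G$ such that
$B$ covers a block $b$, with basic order $\Lambda$, of a normal subgroup $N$ of
index prime to $p$. These form a Morita finite collection.
\end{prop}

\begin{proof}
By (B1) we may assume that $b$ is $G$-stable. Write $\Lambda=fbf$,
$Z=Z(\Lambda)$ and $X=G/N$. For $g\in G$ the basic idempotent $gfg^{-1}$ is
conjugate to $f$ under $b^\times$, so some element of $b^\times g$ commutes with
$f$. Hence the algebra $A=f\cO Gf$, which is Morita equivalent to $\cO Ge_b$, is
a crossed product
\[
A=\bigoplus_{x\in X}\Lambda u_x,
\]
with $u_x$ a unit of degree $x$. Conjugation by the $u_x$ defines a homomorphism
$\rho:X\to\Out(\Lambda)$.

We first reduce to the case $|X|\leq|\Out(\Lambda)|$. Let $H/N=\ker\rho$. For
$y\in H/N$ we may choose $u_y$ to centralize $\Lambda$. Then
$C=\bigoplus_{y\in H/N}Zu_y$ is a $Z$-algebra and
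$f\cO Hf\cong\Lambda\otimes_ZC$. Now $C/J(Z)C$ is a twisted group algebra of a
$p'$-group over $k$, and so is a product of matrix algebras over $k$. Since $C$
is free over the complete local ring $Z$, lifting matrix units shows that $C$ is
a product of matrix algebras over $Z$. So every block of $\cO H$ covering $b$
has basic order $\Lambda$. One of these is covered by $B$. Replace $N$ by $H$
and $b$ by this block, and apply (B1) again. We now have
$|X|\leq|\Out(\Lambda)|$.

By Proposition~\ref{out} this leaves finitely many pairs $(X,\rho)$. Fix one,
together with lifts $\alpha_x\in\Aut(\Lambda)$ of the $\rho(x)$, and choose
$u_x$ to induce $\alpha_x$. Then $A$ is determined by the elements
$\gamma(x,y)=u_xu_yu_{xy}^{-1}\in\Lambda^\times$. These induce the prescribed
automorphisms $\alpha_x\alpha_y\alpha_{xy}^{-1}$, so the ratio of two such
systems takes values in $Z^\times$. By associativity it is a $2$-cocycle. If it
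is a coboundary, then rescaling the $u_x$ by elements of $Z^\times$ identifies
the two algebras. So there are at most $|H^2(X,Z^\times)|$ possibilities for
$A$. Finally $Z^\times\cong k^\times\times(1+J(Z))$, and the second factor is
uniquely $|X|$-divisible by Hensel's lemma. Hence
$H^2(X,Z^\times)\cong H^2(X,k^\times)$, which is finite. As $B$ is Morita
equivalent to a block of $A$, the result follows.
\end{proof}

For index $p$ this count fails, since $\cO^\times/(\cO^\times)^p$ is infinite.
In~\cite{el19a,el21} this case is handled by comparing strong Frobenius numbers.
The existence of a central unit in a non-trivial coset is due to Koshitani and
K\"ulshammer~\cite{kk96} over $k$, and to Eaton and Livesey over $\cO$
(see~\cite{el19a}). We construct such a unit explicitly, so that we can read off
its central character values. The numbers $\chi(gi)$ which arise are of the kind
used by Puig~\cite{pu81} to describe generalized decomposition numbers.

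\begin{prop}\label{indexp}
Fix an order $\Lambda$ and $d\geq0$. Consider all blocks $B\in\cA_d$ of finite
groups $G$ such that $B$ covers a block $b$, with basic order $\Lambda$, of a
normal subgroup $N$ of index $p$. These form a Morita finite collection.
\end{prop}

\begin{proof}
If $b$ is not $G$-stable, then $B$ is Morita equivalent to $b$ by (B1).
Otherwise let $D$ be a defect group of $B$. By (B3) we have $e_B=e_b$, and there
is $g\in D\setminus N$. Then $B=\bigoplus_{j=0}^{p-1}g^jb$, and each summand is
stable under conjugation by $G$. So $e_B=\Tr_D^G(a)$ for some $a\in b^D$. For
$x\in B^D$ and $\chi\in\Irr(B)$ we have
\begin{equation}\label{trace}
\omega_\chi(\Tr_D^G(x))=\frac{[G:D]}{\chi(1)}\,\chi(x).
\end{equation}
Choose $\psi\in\Irr(B)$ of height zero, so that $[G:D]/\psi(1)$ is a unit in the
valuation ring of $\bar K$. By~\eqref{trace}, $\psi(a)$ is a unit too.

The commutative algebra $\cO[a]\subseteq b^D$ is a product of local rings with
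residue field $k$. So $a$ is an $\cO$-linear combination of idempotents of $b^D$
plus an element that is nilpotent modulo $\pi$. On an element that is nilpotent
modulo $\pi$, the value of $\psi$ is not a unit. Hence $\psi(i)$ is a unit for
some idempotent $i\in b^D$. Since $(g-1)i$ is nilpotent modulo $\pi$, also
$\psi(gi)$ is a unit. As $D$ is abelian we have $gi\in B^D$, and we may put
\[
z=\Tr_D^G(gi)\in Z(B)\cap gb.
\]
By~\eqref{trace}, $\omega_\psi(z)$ is a unit, so $z$ is a unit of the local ring
$Z(B)$. It follows that $B=\bigoplus_{j=0}^{p-1}z^jb\cong b[T]/(T^p-w)$, where
$T$ is a central indeterminate and $w=z^p\in Z(b)^\times$. Multiplying by a
basic idempotent of $b$ identifies $Z(b)$ with $Z=Z(\Lambda)$, and shows that
$B$ is Morita equivalent to
\[
\Lambda_w=\Lambda[T]/(T^p-w).
\]

Let $\zeta\in\bar K$ be a primitive $p^d$th root of unity. For
$\chi\in\Irr(B)$, the number $\chi(gi)$ is the trace of $g$ on the image of $i$
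in a module affording $\chi$, and so lies in $\ZZ[\zeta]$. By~\eqref{trace},
$\omega_\chi(z)\in\QQ(\zeta)$. Being integral over $\cO$, it lies in
$\ZZ_p[\zeta]$. Every $\cO$-algebra homomorphism $Z\to\bar K$ extends to
$Z(B)\cong Z[T]/(T^p-w)$. Therefore $w$ belongs to
\[
R=\{x\in Z:\omega(x)\in\ZZ_p[\zeta]\text{ for all $\cO$-algebra homomorphisms }
\omega:Z\to\bar K\}.
\]
This ring depends only on $\Lambda$ and $d$. It embeds in a finite product of
copies of $\ZZ_p[\zeta]$, so it is a finitely generated $\ZZ_p$-module and
$R/p^3R$ is finite. If $w,w'\in R\cap Z^\times$ agree modulo $p^3R$, then
$w'/w\in1+p^3Z$. So $w'/w=v^p$ with $v=\exp(p^{-1}\log(w'/w))\in Z^\times$, and
$T\mapsto vT$ gives an isomorphism $\Lambda_{w'}\to\Lambda_w$. Hence only
finitely many $\Lambda_w$ occur, up to isomorphism.
\end{proof}

\begin{lem}\label{central}
Suppose that the blocks of quasisimple groups in $\cA_d$ form a Morita finite
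collection. Then so do the blocks in $\cA_d$ of central products of an abelian
group and at most $d$ quasisimple groups.
\end{lem}

\begin{proof}
Let $b$ be such a block, and use the notation of (B5) with $H_0$ the abelian
factor. Each $Q_i$ lies in a defect group of $b$, so $b_i\in\cA_d$. Also
$b_0\cong\cO Q_0$. Hence there are finitely many possibilities for the basic
order $\Lambda$ of the block $b_0\otimes\dots\otimes b_t$. The central subgroup
$O_p(W)$ lies in $Q_0\times\dots\times Q_t$, so its exponent divides $p^d$. Thus
$b$ is Morita equivalent to the quotient of $\Lambda$ by some relations $w=1$,
where $w\in Z(\Lambda)$ and $w^{p^d}=1$. There are finitely many such $w$,
because $Z(\Lambda)$ embeds in a finite product of fields.
\end{proof}

It remains to see that the three operations suffice. The use of (B1), (B4) and
the generalized Fitting subgroup follows~\cite{du04,ekks,eel}, but we do not
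need $G$ to be generated by its defect groups.

\begin{prop}\label{series}
Every block in $\cA_d$ is Morita equivalent to a block $B\in\cA_d$ of a group
$G$ with a series
\[
G_0\lhd G_1\lhd\dots\lhd G_r=G,\qquad r\leq2d+1,
\]
in which $G_0$ is a central product of an abelian group and at most $d$
quasisimple groups, and each index $[G_j:G_{j-1}]$ is $p$ or prime to $p$.
\end{prop}

\begin{proof}
Among the members of $\cA_d$ in the given Morita equivalence class, choose a
block $B$ of $\cO G$ with $[G:Y]$ minimal, where $Y=O_{p'}(Z(G))$. Let $D$ be a
defect group. The stabilizer of a block of a normal subgroup contains $Y$. So by
(B1) and minimality, every block covered by $B$ is $G$-stable.

Let $L_1,\dots,L_t$ be the components of $G$, and put
$G_0=F^*(G)=F(G)L_1\cdots L_t$. Apply (B2) and (B5) to the block of $\cO G_0$
covered by $B$. We obtain blocks $b_i$ of the $\cO L_i$, permuted by $G$, with
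defect groups $Q_i$ such that $D\cap G_0=O_p(G)Q_1\cdots Q_t$.

Let $N\lhd G$ be the product of $F(G)$ and those $L_i$ for which
$Q_i\leq Z(L_i)$. These $Q_i$ lie in $O_p(G)$, so by (B5) the block of $\cO N$
covered by $B$ has defect group $O_p(G)$. This group is abelian, and hence
central in $N$. By (B4) and minimality, $[G:Y]\leq[G:N]\,|O_p(G)|$, which forces
$N=Y\times O_p(G)$. Consequently $F(G)=Y\times O_p(G)$ is abelian and
$Q_i\not\leq Z(L_i)$ for every $i$. The image of $D\cap G_0$ in
$G_0/F(G)\cong\prod_iL_i/Z(L_i)$ then has order at least $p^t$, so $t\leq d$.

Now consider the normal subgroup
\[
H=C_G(O_p(G))\cap\bigcap_{i=1}^tN_G(L_i),
\]
which contains $G_0$ and centralizes $F(G)$. An element of $H$ inducing inner
automorphisms on all the $L_i$ lies in $G_0C_G(G_0)=G_0$. So $H/G_0$ embeds in
$\prod_i\Out(L_i)$ and is solvable. If $x\in C_G(D)$, then $x$ centralizes
$O_p(G)$, and $L_i\cap L_i^x$ contains the non-central subgroup $Q_i$ of $L_i$.
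Distinct components commute, so $L_i^x=L_i$. Thus $D\leq C_G(D)\leq H$, and
$G/H$ is a $p'$-group by (B3).

There is therefore a series of normal subgroups of $G$ from $G_0$ to $G$ whose
factors are alternately $p'$-groups and non-trivial $p$-groups. If $M/M_1$ is
one of the $p$-factors, then (B2) and (B3), applied to the blocks of $M$ and
$M_1$ covered by $B$, give $[M:M_1]=[D\cap M:D\cap M_1]$. So the product of the
orders of the $p$-factors divides $p^d$. Refining them gives at most $d$ steps
of index $p$, together with at most $d+1$ steps of index prime to $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The collection of blocks of quasisimple groups in $\cA_d$ is closed under
$B\mapsto B^{(p)}$. Its Cartan invariants are at most $\max_{d'\leq d}c(d')$,
and its $\cO$-Morita-Frobenius numbers are at most $\max_{d'\leq d}s(d')$. By
Proposition~\ref{criterion} it is Morita finite. Hence so is the collection
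$\cX_0$ of blocks of central products described in Lemma~\ref{central}.

Define $\cX_{j+1}$ to consist of the blocks in $\cA_d$ that cover a block in
$\cX_j$ of a normal subgroup whose index is $p$ or prime to $p$. Index one is
allowed, so $\cX_j\subseteq\cX_{j+1}$. By Propositions~\ref{coprime}
and~\ref{indexp} and induction, every $\cX_j$ is Morita finite.

Let $B$ and $G_0\lhd\dots\lhd G_r$ be as in Proposition~\ref{series}. Put
$B_r=B$, and successively choose a block $B_{j-1}$ of $\cO G_{j-1}$ covered by
$B_j$. By (B2) all of these lie in $\cA_d$, so $B_j\in\cX_j$ for each $j$. Thus
every block in $\cA_d$ is Morita equivalent to a member of $\cX_{2d+1}$, and
$\cA_d$ is Morita finite.
\end{proof}

\begin{rem}
The consequences drawn in~\cite{eel} follow as they do there. Farrell and
Kessar~\cite{fk19} show that blocks of quasisimple groups satisfy
$\mfO(B)\leq4$ over $W(k)$, and hence over $\cO$. So only the hypothesis on
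Cartan invariants is needed, and for $p=2$ that hypothesis holds by~\cite{ekks}.
\end{rem}

\end{document}
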